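\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\elle}{\mathcal L}
\DeclareMathOperator{\Hom}{Hom}

\title{Cohomology rings of singular compactifications of toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integer cohomology ring of a wonderful model of a toric arrangement is known when the blown up layers form a building set in a suitable smooth projective toric variety. We present this ring for an arbitrary set of layers, in a toric variety that may be singular or non complete, in terms of linear models transversal to the layers. The presentation is fully explicit for building sets, and for all sets of layers in dimension at most three. We show that in general the linear terms have no combinatorial description.
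\end{abstract}
\maketitle

\section{Introduction}

Fix a complex algebraic torus $T$ of dimension $n$, with character lattice $X^*(T)$. A split summand $\Gamma\subset X^*(T)$ and a homomorphism $\phi:\Gamma\to\C^*$ determine the \emph{layer}
\[\K_{\Gamma,\phi}=\{t\in T\mid \chi(t)=\phi(\chi)\text{ for all }\chi\in\Gamma\}.\]
A toric arrangement $\A$ is a finite set of layers other than $T$. Given a toric variety $X$ for $T$, let $\G$ be the set of the closures of these layers in $X$. The \emph{model} $Y(X,\G)$ is the closure of the complement of $\A$ in $\prod_{G\in\G}Bl_GX$. Equivalently, it is the blowup of the product of the ideals of the elements of $\G$.

De Concini and Gaiffi \cite[Theorem 7.1]{DCG2} found generators and relations for $H^*(Y(X,\G),\Z)$ under three assumptions:
\begin{enumerate}[(i)]
\item $X$ is smooth, projective, and has the equal sign property of \cite{DCG1};
\item $\G$ is a building set;
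\item $\G$ is well connected.
\end{enumerate}
An additive basis was then given in \cite{GaPS}, and Giordani, Pagaria and Siconolfi \cite{GiPS} obtained a presentation without (iii). For building sets in other smooth varieties, the additive structure is due to L.~Li \cite{Li}. Recently Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG} presented the Chow ring in that setting, assuming that the restriction maps are surjective. All these works concern smooth models obtained by blowing up smooth centers, and the ring presentations rest on Keel's blowup formula \cite{Keel} or on an extension of it.

Here we remove both (ii) and (iii), so that \emph{$\G$ is arbitrary}. Of (i) we keep only one consequence: each cone of the fan meets the annihilator of each lattice $\Gamma$ in a face. We call such an $X$ \emph{adapted}. It need not be smooth, simplicial or complete.

Without (ii) the model is usually singular even when $X$ is smooth, and Keel's formula does not apply. Nevertheless the projection $\pi:Y(X,\G)\to X$ satisfies a decomposition theorem over the integers,
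\[R\pi_*\Z\cong\bigoplus_F\Z_F\otimes M_F .\]
Here $F$ runs over $X$ and the connected components of the intersections of elements of $\G$, and the $M_F$ are graded abelian groups. From this we derive our main result, Theorem \ref{main}. When $X$ is smooth and complete it reads
\[H^*(Y(X,\G),\Z)\cong\Big(\bigoplus_F H^*(F,\Z)\otimes H^*_c(Y_F,\Z)\Big)\Big/(\text{Gysin relations})\]
as rings. The variety $Y_F$ is the model, in the sense of De Concini and Procesi \cite{DCP}, of the subspace arrangement transversal to $F$.

The groups $H_c^*(Y_F,\Z)$, with their products and Gysin maps, are the coefficients of this presentation. We compute them for building sets, and for every $\G$ if $n\le3$. One would like more: a presentation for every $X$ and $\G$, with coefficients read off the poset of layers. We do not obtain this, and we prove that it is impossible. For $n=4$ the coefficients are not determined by the ranked poset. As $n$ grows, they contain the odd cohomology of every projective variety defined over $\Q$. Finally, if $X$ is not adapted, the Betti numbers of the model are not determined even by the fan, the poset and the lattices together.

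The paper proceeds as follows. Section \ref{models} introduces adapted toric varieties and describes the model near a layer. Section \ref{linear} contains the two splitting results for linear models which replace the induction on blowups. The main theorem is stated and proved in Section \ref{presentation}. In Section \ref{explicit} we turn it into polynomial relations. For building sets this extends \cite{DCG2,GiPS} to all adapted $X$, including the case $X=T$ considered by Moci \cite{Moci}. The negative results are in Section \ref{fibres}.

Cohomology has integer coefficients unless others are indicated. A class on a space $S$ is \emph{supported} on a closed set $S'$ if it is given as an element of $H^*(S,S\setminus S')$.

\section{Adapted toric varieties and models of toric arrangements}\label{models}

Let $V=\Hom(X^*(T),\R)$, let $\Delta$ be a fan in $V$, and let $X=X_\Delta$. For a split summand $\Gamma$, write $V_\Gamma\subset V$ for its annihilator and $T_\Gamma=\Hom(\Gamma,\C^*)$. The kernel of $T\to T_\Gamma$ is a subtorus $H_\Gamma$.

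\begin{defin}
$X$ is \emph{adapted} to $\Gamma$ if $\sigma\cap V_\Gamma$ is a face of $\sigma$ for every $\sigma\in\Delta$. It is adapted to $\A$ if it is adapted to the lattice of every layer of $\A$.
\end{defin}

Equivalently, the relative interior of each cone either lies in $V_\Gamma$ or misses it. So the good toric varieties of De Concini and Gaiffi are adapted \cite[Theorem 5.1]{DCG2}. In particular, by \cite{DCG1}, every arrangement has a smooth projective adapted $X$. Other examples are $T$ itself and, for an arrangement of hypertori whose characters span $X^*(T)\otimes\Q$, the usually singular variety whose fan is cut out by the hyperplanes $V_\Gamma$.

\begin{lemma}\label{product}
Let $X$ be adapted to $\Gamma$, and let $U_\Gamma\subset X$ be the open set defined by the cones contained in $V_\Gamma$. The map $T\to T_\Gamma$ extends to $q_\Gamma:U_\Gamma\to T_\Gamma$, and the closure of $\K_{\Gamma,\phi}$ in $X$ is $q_\Gamma^{-1}(\phi)$. A splitting $T\cong H_\Gamma\times T_\Gamma$ gives an isomorphism $U_\Gamma\cong\overline\K_{\Gamma,\phi}\times T_\Gamma$ over $T_\Gamma$.
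\end{lemma}

\begin{proof}
The splitting identifies $U_\Gamma$ with the product of a toric variety for $H_\Gamma$ and $T_\Gamma$. It remains to see that $\overline\K_{\Gamma,\phi}$ misses the orbit of any cone $\sigma\not\subset V_\Gamma$.

The image of $\sigma$ in $V/V_\Gamma$ does not contain $0$ in its relative interior. Hence some $\chi\in\Gamma$ is nonnegative, and not identically zero, on $\sigma$. This character is regular on the affine chart of $\sigma$, vanishes on the orbit of $\sigma$, and is a nonzero constant on $\K_{\Gamma,\phi}$.
\end{proof}

Suppose that $X$ is adapted to $\Gamma$ and $\Gamma'$, and let $\Gamma''$ be the saturation of $\Gamma+\Gamma'$. Then $X$ is adapted to $\Gamma''$, and $U_\Gamma\cap U_{\Gamma'}=U_{\Gamma''}$. By the lemma, the closures of two layers meet in the disjoint union of the closures of the components of their intersection.

Until the end of Section \ref{explicit}, $X$ is adapted to $\A$, and $\pi:Y=Y(X,\G)\to X$ is the projection. Let $\elle$ consist of $X$ and of the connected components of the intersections of elements of $\G$. Each $F\in\elle$ is the closure of a layer $\K_{\Gamma_F,\phi_F}$. Put
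\[\G_F=\{G\in\G\mid G\supseteq F\},\qquad N_F=\Hom(\Gamma_F,\C).\]
For $E\supseteq F$ in $\elle$, let $p_E:N_F\to N_E$ be the restriction and let $L_E\subset N_F$ be its kernel. Then $\dim L_E=\dim E-\dim F$. The subspaces $L_E$ are exactly the intersections of subfamilies of $\{L_G\}_{G\in\G_F}$. We write $L_E^\circ$ for the connected set $L_E\setminus\bigcup_{G\in\G_F\setminus\G_E}L_G$.

\begin{defin}
The \emph{linear model} $Y_F\subset N_F\times\prod_{G\in\G_F}\pp(N_G)$ is the closure of the set of points $(v,([p_Gv])_G)$ with $v\notin\bigcup_GL_G$. We denote its projection by $\pi_F:Y_F\to N_F$, and we set $P_F=\pi_F^{-1}(0)$.
\end{defin}

Multiplying $v$ by any scalar preserves $Y_F$. So $Y_F$ deformation retracts onto $P_F$, and $P_F$ is the closure of the image of $N_F$ in $\prod\pp(N_G)$. Such varieties were studied by B.~Li \cite{BLi}. Using the scaling, we set
\[R_F=H^*(P_F)=H^*(Y_F),\qquad C_F=H^*(Y_F,Y_F\setminus P_F)=H^*_c(Y_F).\]
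For $F=X$ the linear model is a point.

The map $p_E$ lifts to a map $Y_F\to Y_E$, also called $p_E$. Near a point $w\in L_E^\circ$ the model $Y_F$ is the pullback of $Y_E\to N_E$. Therefore
\begin{equation}\label{fibre}
\pi_F^{-1}(w)=\{w\}\times P_E\times\big\{([p_Gw])_{G\in\G_F\setminus\G_E}\big\}\qquad(w\in L_E^\circ).
\end{equation}

We now relate $Y_F$ to $Y$. Take a small ball $D_F\subset N_F$ around $0$, and put $\Omega_F=q_{\Gamma_F}^{-1}(\phi_F\exp D_F)$. We choose the balls so that $\Omega_F\subset\Omega_E$ when $F\subset E$. Lemma \ref{product} gives an analytic isomorphism
\[(r_F,\log_F):\Omega_F\to F\times D_F,\]
which carries $E\cap\Omega_F$ to $F\times(L_E\cap D_F)$ for all $E\supseteq F$. Only the retraction $r_F$ depends on the splitting, and its homotopy class does not.

Thus the part of $Y(X,\G_F)$ over $\Omega_F$ is $F\times\pi_F^{-1}(D_F)$. Composing with $Y\to Y(X,\G_F)$, we get a map
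\[\psi_F=(r_F\pi,\tau_F):\pi^{-1}(\Omega_F)\to F\times Y_F,\qquad \psi_F^{-1}(F\times P_F)=\pi^{-1}(F).\]
For $E\supseteq F$ we have $\tau_E=p_E\tau_F$ over $\Omega_F$. Every $x\in X$ lies in a smallest $F\in\elle$, and for this $F$ the map $\tau_F$ identifies $\pi^{-1}(x)$ with $P_F$.

\section{Some properties of the linear models}\label{linear}

For $E\supseteq F$, let $\rho_E:R_F\to R_E$ be the restriction to the fibre \eqref{fibre}. It does not depend on $w\in L_E^\circ$, and $\rho_Ep_E^*$ is the identity. Define
\[M_F=\bigcap_{E\supsetneq F}\ker\rho_E\subset R_F,\qquad M_X=\Z.\]
The next proof uses the classical decomposition of a module over a semilattice \cite{Sol}. For smooth models, a grading of homology by the intersection lattice appears in the work of Rains \cite{Rains}.

\begin{lemma}\label{idempotents}
$R_F=\bigoplus_{E\supseteq F}p_E^*M_E$.
\end{lemma}

\begin{proof}
For $w\in N_F$ define $f_w:P_F\to P_F$ as follows. If $w\in L_G$, keep the coordinate indexed by $G$. Otherwise replace it by $[p_Gw]$. By \eqref{fibre} and scaling, $f_w$ does take values in $P_F$. For $w\in L_E^\circ$ it induces the idempotent $\varepsilon_E=p_E^*\rho_E$.

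Take $w\in L_E^\circ$ and $w'\in L_{E'}^\circ$. Let $E\vee E'$ be the smallest element of $\elle$ containing $E$ and $E'$, so that $\G_{E\vee E'}=\G_E\cap\G_{E'}$. For small $s>0$ we have $w'+sw\in L^\circ_{E\vee E'}$. As $s\to0$, the map $f_{w'+sw}$ tends uniformly to $f_{w'}f_w$. Hence
\[\varepsilon_E\varepsilon_{E'}=\varepsilon_{E\vee E'}=\varepsilon_{E'}\varepsilon_E.\]

So $R_F$ is the direct sum of the joint eigenspaces of these idempotents. On a nonzero joint eigenspace, the set of the $E'$ with $\varepsilon_{E'}=1$ contains $F$, is closed under $\vee$, and is closed downwards. It is therefore an interval $[F,E]$. The eigenspace belonging to $E$ consists of the classes $p_E^*\xi$ killed by $\varepsilon_{E'}$ for all $E'\supsetneq E$. Since $\varepsilon_{E'}p_E^*\xi=p_{E'}^*\rho_{E'}\xi$, this is $p_E^*M_E$.
\end{proof}

Let $\omega_d$ be the positive generator of $H^{2d}(\C^d,\C^d\setminus0)$. Given $E\supseteq F$ with $d=\dim L_E$, choose a linear map $\lambda:N_F\to\C^d$ which is bijective on $L_E$. Regarding $\lambda$ as a function on $Y_F$, define
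\begin{equation}\label{theta}
\theta:C_E\to C_F,\qquad \theta(\xi)=p_E^*\xi\cup\lambda^*\omega_d .
\end{equation}
The supports of the two factors meet in $P_F$. The admissible maps $\lambda$ form a connected set, so $\theta$ does not depend on the choice.

\begin{rem}\label{move}
Suppose only that $\lambda:N_F\to\C^d$ is injective on $L_E$. Then the class $p_E^*\xi\cup\lambda^*\omega_d\in H_c^*(Y_F)$ is unchanged if $\omega_d$ is replaced by the generator supported at any other point of $\C^d$. Indeed, the two generators agree as classes supported on a large closed ball, and $\lambda$ is proper on $\pi_F^{-1}(L_E)$.
\end{rem}

By \eqref{fibre}, the closure of $\pi_F^{-1}(L_E^\circ)$ is a product $\widetilde L_E\times P_E$, where $\widetilde L_E$ is irreducible and $\widetilde L_E\to L_E$ is proper and birational. Restricting to this product and integrating over the Borel--Moore fundamental class of $\widetilde L_E$ gives a map
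\[\Phi_E:C_F\to R_E\]
of degree $-2\dim L_E$. For $\xi\in C_{E'}$ we have
\begin{equation}\label{triangular}
\Phi_E\theta(\xi)=\xi|_{P_E}\ \text{ if }E'=E,\qquad \Phi_E\theta(\xi)=0\ \text{ if }E'\not\subseteq E .
\end{equation}
The first formula holds because $\lambda^*\omega_d$ has integral $1$ on $\widetilde L_E$. For the second, Remark \ref{move} lets us move the support of $\theta(\xi)$ to the fibre over a point of $L_{E'}\setminus L_E$.

We shall twice use the following standard facts. We view a graded group $M$ as a complex with zero differential. For a map $f:S'\to S$ and a closed set $S_0\subset S$, a morphism $M\to R\Gamma_{f^{-1}S_0}(S',\Z)$ in the derived category corresponds by adjunction to a morphism $\Z_{S_0}\otimes M\to Rf_*\Z$. Also, every complex of abelian groups is quasi-isomorphic to its cohomology. Hence any graded homomorphism $s:M\to C_E$ is induced by a morphism
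\[\tilde s:M\to\mathbf C_E:=R\Gamma_{P_E}(Y_E,\Z).\]

\begin{prop}\label{local}
Let $F\in\elle$.
\begin{enumerate}[1.]
\item The natural map $C_F\to R_F$ has image $M_F$, and it has a graded additive section $s_F:M_F\to C_F$.
\item For any such sections, $\bigoplus\theta s_E:\bigoplus_{E\supseteq F}M_E\to C_F$ is bijective.
\item An element of $C_F$ is zero if it maps to zero in $R_F$ and under all the $\Phi_E$ with $E\supsetneq F$.
\end{enumerate}
\end{prop}

\begin{proof}
A class supported on $P_F$ vanishes on all other fibres, so the image of $C_F$ lies in $M_F$. We argue by induction on $\dim N_F$, the case $F=X$ being trivial. Choose sections $s_E$ for all $E\supsetneq F$. Pulling back the $\tilde s_E$ by the maps $p_E$ gives a morphism of complexes of sheaves on $N_F$,
\[\alpha:\bigoplus_{E\supsetneq F}\Z_{L_E}\otimes M_E\longrightarrow R\pi_{F*}\Z .\]
By proper base change, its stalk at a point of $L_{E'}^\circ$ is the sum of the maps $p_E^*:M_E\to R_{E'}$ over all $E\supseteq E'$ with $E\neq F$. By Lemma \ref{idempotents}, $\alpha$ is a quasi-isomorphism away from $0$. At $0$ it is injective on cohomology, with cokernel $M_F$.

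The cone of $\alpha$ is thus supported at $0$. Taking cohomology with compact supports gives a long exact sequence
\[\cdots\to\bigoplus_{E\supsetneq F}M_E[-2\dim L_E]\xrightarrow{\ \bigoplus\theta s_E\ }C_F\longrightarrow M_F\to\cdots,\]
in which $C_F\to M_F$ is the natural map.

Compose $\bigoplus\theta s_E$ with the maps $\Phi_E$, for $E\supsetneq F$, and then with the projections $R_E\to M_E$ of Lemma \ref{idempotents}. By \eqref{triangular}, the result is a triangular endomorphism of $\bigoplus_{E\supsetneq F}M_E$ with identities on the diagonal. So $\bigoplus\theta s_E$ is split injective, and the long exact sequence breaks into split short exact sequences. All three statements follow.
\end{proof}

We close the section with the effect of adding a point to $\G$. Let $o\in\elle\setminus\G$ be a point, and put $N=N_o$ and $P=P_o$. Let
\[g:Y'=Y(X,\G\cup\{o\})\to Y\]
be the projection. It is an isomorphism outside the fibre $P'$ of $Y'$ over $o$. This fibre is the closure in $\pp(N)\times P$ of the graph of $[v]\mapsto([p_Gv])_G$. We call \emph{secant} a two dimensional subspace of $N$ which meets every $L_G$, $G\in\G_o$, in a line.

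\begin{lemma}\label{secants}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\dim N=3$ and the $L_G$ are lines;
\item $N=N^+\oplus N^-$, and the $L_G$ are $N^-$ and the graphs of linear maps $\mu_0,\dots,\mu_h:N^+\to N^-$, with $\mu_0=0$.
\end{enumerate}
Then the fibres of $g$ that are not points are the lines $\pp(W)\times\{(p_GW)_G\}$, one for each secant $W$. In case (b), the secants are the planes $\langle a,b\rangle$ with $0\ne a\in N^+$, $0\neq b\in N^-$ and $\mu_i(a)\in\C b$ for all $i$.
\end{lemma}

\begin{proof}
For a point $y=(\ell_G)_G$ of $P$, let $W_y=\{v\mid p_Gv\in\ell_G\text{ for all }G\}$. The fibre $g^{-1}(y)$ is nonempty and lies in $\pp(W_y)\times\{y\}$. Each $L_G\cap W_y$ has codimension at most one in $W_y$.

Suppose that $\dim W_y\geq2$. In case (a) this forces $W_y$ to be a secant. In case (b), since $N^+\cap N^-=0$, it forces $W_y=\langle a,b\rangle$ with $a\in N^+$ and $b\in N^-$. Such a plane lies in no $L_G$, so again $W_y$ is a secant. It meets the graph of $\mu_i$ in a line exactly when $\mu_i(a)\in\C b$.

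Conversely, all general vectors of a secant $W$ have the same image $y=(p_GW)_G$. Then $W=W_y$ and $g^{-1}(y)=\pp(W)\times\{y\}$.
\end{proof}

\section{Presentation of the cohomology ring}\label{presentation}

For a variety $S$ put
\[C_F(S)=H^*\big(S\times Y_F,\ S\times(Y_F\setminus P_F)\big).\]
This is the cohomology of $R\Gamma(S,\Z)\otimes^L\mathbf C_F$. It equals $H^*(S)\otimes C_F$ if either factor is torsion free, for example if $S$ is a smooth complete toric variety. The generators of our presentation form the graded group
\[\mathcal C=\bigoplus_{F\in\elle}C_F(F).\]

Let $\xi\in C_F(F)$ and $\eta\in C_{F'}(F')$, and let $F''$ be a component of $F\cap F'$. Both classes pull back to $F''\times Y_{F''}$. Since $L_F\cap L_{F'}=0$ in $N_{F''}$, the cup product of the pullbacks is an element $(\xi\eta)_{F''}$ of $C_{F''}(F'')$. We define
\[\xi\cdot\eta=\sum_{F''}(\xi\eta)_{F''}.\]
Both bracketings of a triple product give the same sum over the components of the triple intersection. So $\mathcal C$ is a graded commutative ring, containing $C_X(X)=H^*(X)$.

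For $F\subsetneq E$ there are two maps of degree $2(\dim E-\dim F)$,
\[\theta:C_E(F)\to C_F(F),\qquad \iota_*:C_E(F)\to C_E(E).\]
The first is given by formula \eqref{theta}. The second is the Gysin map of $\iota:F\hookrightarrow E$. It is defined even if $E$ is singular, because $F$ has the product neighbourhood $F\times(L_E\cap D_F)$ in $E$.

Finally, $\psi_F^*$ and excision give maps
\[j_F:C_F(F)\to H^*(Y,Y\setminus\pi^{-1}F)\to H^*(Y),\]
which do not depend on the splittings. Let $j=\sum_Fj_F$.

\begin{teo}\label{main}
Let $\A$ be any toric arrangement, let $X$ be any toric variety adapted to $\A$, and let $Y=Y(X,\G)$.
\begin{enumerate}[1.]
\item There is an isomorphism $R\pi_*\Z\cong\bigoplus_{F\in\elle}\Z_F\otimes M_F$. In particular
\[H^k(Y,\Z)\cong\bigoplus_{F\in\elle}\ \bigoplus_{a+b=k}H^a(F,M_F^b).\]
\item The map $j:\mathcal C\to H^*(Y,\Z)$ is a surjective homomorphism of graded rings. Its kernel is spanned by the Gysin relations
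\[\theta(\xi)-\iota_*(\xi),\qquad F\subsetneq E,\quad\xi\in C_E(F).\]
\end{enumerate}
\end{teo}

\begin{proof}
Choose any sections $s_F$ as in Proposition \ref{local}. Pulling back the $\tilde s_F$ by the maps $\tau_F$ and using excision, we get a morphism
\[\bigoplus_{F\in\elle}\Z_F\otimes M_F\longrightarrow R\pi_*\Z .\]
Let $x\in X$, and let $F_0$ be the smallest element of $\elle$ containing $x$. The stalk of this morphism at $x$ is $\bigoplus p_F^*:\bigoplus_{F\supseteq F_0}M_F\to R_{F_0}$, which is bijective by Lemma \ref{idempotents}. This proves part 1. On global cohomology the isomorphism is the composite
\begin{equation}\label{iso}
\bigoplus_FH^*(F,M_F)\xrightarrow{\ s\ }\mathcal C\xrightarrow{\ j\ }H^*(Y),
\end{equation}
where $s$ is induced by the maps $1\otimes\tilde s_F$. In particular $j$ is surjective.

Next we show that $j$ is multiplicative. The product $j_F(\xi)j_{F'}(\eta)$ is supported on $\pi^{-1}(F\cap F')$. It is therefore a sum of one class for each component $F''$, and this class can be computed over $\Omega_{F''}$. There $\tau_F=p_F\tau_{F''}$. Moreover $r_F$ is homotopic to $r_{F''}$ followed by the inclusion $F''\subset F$, because the two maps agree on the deformation retract $F''$ of $\Omega_{F''}$. The same holds for $F'$. So the class attached to $F''$ is $j_{F''}((\xi\eta)_{F''})$, as required.

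To check the relations, let $F\subsetneq E$ and $\xi\in C_E(F)$. Choose a splitting
\[T=H_{\Gamma_F}\times T'\times T_{\Gamma_E}\quad\text{with}\quad H_{\Gamma_E}=H_{\Gamma_F}\times T'.\]
Use it to define $r_F$, $r_E$ and the projection $\lambda:N_F\to L_E\cong\C^d$. Near $F$ we then have $r_Fr_E=r_F$ and $\lambda\log_Fr_E=\lambda\log_F$. It follows that $j_F\theta(\xi)$ and $j_E\iota_*(\xi)$ both come from the class
\[(r_F\pi,\tau_E)^*\xi\ \cup\ (\lambda\log_F\pi)^*\omega_d\]
on $\pi^{-1}(\Omega_F)$, which is supported on $\pi^{-1}(F)$. So the span $J$ of the Gysin relations lies in $\ker j$.

It remains to prove that $\mathcal C=J+\operatorname{im}s$. Since \eqref{iso} is bijective, this gives $\ker j=J$. The map $\theta$ is a pullback followed by a cup product, so it is induced by a morphism $\mathbf C_E[-2d]\to\mathbf C_F$. By Proposition \ref{local}.2, the morphisms $\theta\tilde s_E$ add up to a quasi-isomorphism
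\[\bigoplus_{E\supseteq F}M_E[-2\dim L_E]\to\mathbf C_F.\]
Tensoring with $R\Gamma(F,\Z)$, we find
\[C_F(F)=s\big(H^*(F,M_F)\big)+\sum_{E\supsetneq F}\theta\big(C_E(F)\big).\]
Modulo $J$, the term indexed by $E$ lies in $C_E(E)$. Induction on the codimension of $F$ finishes the proof.
\end{proof}

\begin{cor}\label{data}
The ring $H^*(Y,\Z)$ depends only on the fan $\Delta$, the poset $\elle$ with its subset $\G$, and the lattices $\Gamma_F$.
\end{cor}

\begin{proof}
The linear models and the maps between them are built from these data. Identify each $F$ with $\overline H_{\Gamma_F}$ by a translation. An inclusion $F\subset E$ becomes the standard inclusion followed by the action of an element of $H_{\Gamma_E}$. This group is connected, so it acts trivially on all the cohomology groups involved.
\end{proof}

\section{A way to write the relations with polynomials}\label{explicit}

Let $G\in\G_F$, and let $\ell_G$ denote the pullback to $Y_F$ of the tautological line bundle of $\pp(N_G)$. Its section $p_Gv$ vanishes exactly on $\pi_F^{-1}(L_G)$. So $\ell_G$ has a first Chern class $e_G$ supported on this set. These classes are compatible with the maps $p_E$.

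Consider a monomial $m$ in variables $e_G$, $G\in\G_F$. Let $F(m)$ be the component through $F$ of the intersection of the $G$ occurring in $m$, with $F(1)=X$. Let $I_F$ be the free abelian group on the monomials with $F(m)=F$. These monomials define classes in $C_F$. Put
\[\B=\bigoplus_{F\in\elle}H^*(F)\otimes I_F,\qquad [u,f]_F\cdot[u',f']_{F'}=\sum_{F''}\big[\,u|_{F''}\,u'|_{F''},\ ff'\,\big]_{F''},\]
where $[u,f]_F$ stands for $u\otimes f$ and $F''$ runs over the components of $F\cap F'$. We have ring homomorphisms $\B\to\mathcal C\to H^*(Y)$.

Let $G\in\G$, and let $A$ be a set of elements of $\G$ that strictly contain $G$. Let $G_A$ be the component through $G$ of their intersection, with $G_\emptyset=X$. Set
\[d=d(G,A)=\dim G_A-\dim G,\qquad e_A=\prod_{G'\in A}e_{G'},\]
\[Q_{G,A}=(-e_G)^d\prod_{G'\in A}(e_{G'}-e_G).\]
For smooth linear models the variables $e_G$ go back to Yuzvinsky \cite{Yuz2}, and relations of this shape occur in \cite{PP}.

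\begin{lemma}\label{chern}
Let $F\subseteq G$, let $m$ be a monomial with $me_G\in I_F$, and let $E=F(me_A)$. Put $\epsilon=1$ if $\dim E-\dim F=d>0$, and $\epsilon=0$ otherwise. Then $mQ_{G,A}\in I_F$, and
\[mQ_{G,A}+\epsilon\,\theta(me_A)=0\quad\text{in }C_F.\]
\end{lemma}

\begin{proof}
Every monomial of $Q_{G,A}$ is divisible by $e_G$, except for $e_A$ when $G_A=G$. Hence $Q_{G,A}\in I_G$ and $mQ_{G,A}\in I_F$.

We first work on $Y_G$. For $G'\in A$, the section $p_{G'}v$ of $\ell_{G'}$ is the product of the section $v$ of $\ell_G$ and the section $p_{G'}$ of $\Hom(\ell_G,\ell_{G'})$. Therefore $\delta=\prod_{G'\in A}(e_{G'}-e_G)$ comes from a class supported on the locus $\Xi=\{\ell_G\subset L_{G_A}\}$. If $d=0$, then $\Xi$ is empty and the lemma follows.

Let $d>0$, and choose $\lambda:N_G\to\C^d$ bijective on $L_{G_A}$. The open set $\{\lambda(\ell_G)\ne0\}$ contains $\Xi$, and it maps to $Bl_0\C^d$ by $(\lambda v,\lambda\ell_G)$. On it, $e_G$ is the pullback of the class $e$ of the exceptional divisor. Since $\int(-e)^d=-1$, we have $(-e)^d+\omega_d=0$ as a class supported on that divisor. By excision,
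\[\delta\cdot\big((-e_G)^d+\lambda^*\omega_d\big)=0\quad\text{in }C_G.\]
By Remark \ref{move}, $e_G\cup\lambda^*\omega_d=0$. Thus $Q_{G,A}+e_A\cup\lambda^*\omega_d=0$.

Pull this back to $Y_F$ and multiply by $m$. The second term becomes $me_A\cup(\lambda p_G)^*\omega_d$. The map $\lambda p_G$ is injective on $L_E$, because $L_E\subset L_{G_A}$ and $L_E\cap L_G=0$. If $\dim L_E=d$, the term is $\theta(me_A)$. Otherwise we move the support of $\omega_d$ off $\lambda p_G(L_E)$, and the term vanishes.
\end{proof}

By Theorem \ref{main}, for every $\G$ and every $u\in H^*(F)$ the element
\begin{equation}\label{relation}
[u,\ mQ_{G,A}]_F+\epsilon\,[\iota_*u,\ me_A]_E
\end{equation}
of $\B$ maps to zero in $H^*(Y)$.

Recall that $\G$ is a \emph{building set} if, for each $F\in\elle$, the map $N_F\to\bigoplus N_G$ is bijective, where $G$ runs over the minimal elements of $\G_F$. Call a monomial in the $e_G$, $G\in\G_F$, \emph{reduced} if it is divisible by no $e_Ae_G^{d(G,A)}$ with $G\in\G_F$.

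\begin{teo}\label{building}
Let $\G$ be a building set and let $X$ be any adapted toric variety. Then $H^*(Y,\Z)$ is the quotient of the ring $\B$ by the span of the elements \eqref{relation}. Additively, it is the direct sum of the groups $H^*(F)\otimes m$, for $F\in\elle$ and $m\in I_F$ reduced.
\end{teo}

\begin{proof}
We use two facts on the model of a building set of subspaces.
\begin{itemize}
\item The ring $R_F$ is generated by the classes $t_G$ of the boundary divisors, and $e_G=\sum t_{G'}$, summed over the $G'\in\G_F$ contained in $G$ \cite{DCP}.
\item The group $R_F$ is free, with a basis given by the monomials $\prod_{G\in S}t_G^{a_G}$ such that $S$ is nested and $0<a_G<d(G,\{G'\in S\mid G'\supsetneq G\})$ \cite{Yuz1,Ga}. Here $S$ is nested if no two or more pairwise incomparable subspaces indexed by $S$ intersect in some $L_G$.
\end{itemize}

By the first fact, the $e_G$ generate $R_F$. Order the monomials lexicographically, with $e_{G'}>e_G$ whenever $G'\supsetneq G$. The leading term of $Q_{G,A}$ is $\pm e_Ae_G^d$. By Lemma \ref{chern}, $Q_{G,A}$ vanishes in $R_F$, since $\omega_d$ vanishes in $H^*(\C^d)$ for $d>0$. So the reduced monomials span $R_F$. Their exponents satisfy the conditions in the second fact, so their number is at most the rank of $R_F$. They therefore form a basis.

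A monomial with $F(m)=E$ lies in $p_E^*M_E$. By Lemma \ref{idempotents}, the reduced monomials of $I_F$ form a basis of $M_F$. Let $s_F$ send each of them to its class in $C_F$. The isomorphism \eqref{iso} is then the additive statement.

If a monomial $m'\in I_F$ is not reduced, a relation \eqref{relation} expresses $[u,m']_F$ through smaller monomials of $I_F$ and a term indexed by some $E\supsetneq F$. By induction on the codimension of $F$ and on the monomial order, the elements $[u,m]_F$ with $m$ reduced span $\B$ modulo \eqref{relation}. With the additive statement, this proves the theorem.
\end{proof}

\begin{rem}
For $F=G$ and $u=m=1$, the relations \eqref{relation} play the role of the polynomials $F(i,A)$ of \cite{DCG2}. No Chern classes appear, because the normal bundles are trivial by Lemma \ref{product}. The use of Gysin maps $\iota_*$ in place of a surjectivity assumption is already present, for one smooth center, in the version of Keel's formula proved in \cite{GiPS}.
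\end{rem}

We now treat an arbitrary $\G$ when $n\le3$. Its elements of codimension one are Cartier divisors, and they can be discarded without changing $Y$. For $n\le2$ this leaves a building set, so let $n=3$.

Through a point $o\in\elle\setminus\G$ pass at least two curves of $\G$. If their tangent lines span $N_o$, there is no secant. By Lemma \ref{secants}, adding $o$ to $\G$ then changes $Y$ by a proper bijection, that is, by a homeomorphism. We add all such points to $\G$.

At each remaining point $o\in\elle\setminus\G$ the tangent lines span a plane, and we call $o$ \emph{planar}. For two distinct curves $G,G'\in\G_o$, set
\[w_o(G,G')=[1,e_Ge_{G'}]_o-[\iota_*1,e_G]_G-[\iota_*1,e_{G'}]_{G'},\]
where $\iota_*1$ is the class of $o$ on the curve in question.

\begin{teo}\label{three}
Let $n=3$, let $X$ be adapted, and let $\G$ be arbitrary, normalized as above. Then $H^*(Y,\Z)$ is the quotient of $\B$ by the ideal generated by the elements \eqref{relation} and by the differences $w_o(G_1,G_2)-w_o(G_3,G_4)$. Here $o$ is planar, and $G_1\neq G_2$ and $G_3\ne G_4$ belong to $\G_o$.
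\end{teo}

\begin{proof}
If $F$ is not a planar point, the subspace arrangement at $F$ is building, and the preceding proof applies to the summand indexed by $F$.

Let $o$ be planar, lying on $k$ curves. By Lemma \ref{secants}, $P_o$ is obtained from the blowup of $\pp^2$ at $k$ collinear points by collapsing the strict transform of their line. Hence $P_o$ has no odd cohomology, $H^4(P_o)=\Z$, and $H^2(P_o)$ consists of the classes of degree zero on the collapsed curve. The classes $-e_G$ of the $k$ pencils of lines form a basis of $H^2(P_o)$. All the products $e_Ge_{G'}$ with $G\neq G'$ equal the generator of $H^4(P_o)$. Thus $M_o=\Z e_Ge_{G'}$.

Consider the class $e_Ge_{G'}-\theta(e_G)-\theta(e_{G'})$ in $C_o$. Its image in $R_o$ does not depend on the pair $G,G'$. It is killed by $\Phi_X$ for reasons of degree. For $G''\ne G$, the class $e_G$ restricts to $\omega_1$ on $L_{G''}\times P_{G''}$. So $\Phi_{G''}(e_Ge_{G'})$ equals $e_{G''}$ if $G''\in\{G,G'\}$, and $0$ otherwise. By \eqref{triangular}, every $\Phi_{G''}$ kills our class. By Proposition \ref{local}.3, the class does not depend on the pair. Hence the new relations hold in $H^*(Y)$.

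Now work modulo the relations and the summands indexed by curves and by $X$. The monomials of $I_o$ divisible by some $e_G^2=Q_{G,\emptyset}$ vanish, and the quadratic ones are all equal. Multiplying the new relations by elements $[1,e_G]_G$, we see that a squarefree monomial of degree at least three equals one divisible by a square. So the summand indexed by $o$ reduces to $\Z[1,e_Ge_{G'}]_o$ for one fixed pair. We conclude by \eqref{iso}, as before.
\end{proof}

\section{The cohomology of the singular fibres}\label{fibres}

We now show that Theorem \ref{three} has no analogue for $n\geq4$, and that $X$ must be assumed adapted in Corollary \ref{data}.

In case (b) of Lemma \ref{secants}, suppose that the secants are parametrized bijectively by a projective variety $Z$. Let $S\to Z$ be the corresponding $\pp^1$-bundle. It maps injectively to $P'\subset Y'$, and $H^*(Y,Z)\cong H^*(Y',S)$. Moreover $H^k(Z)$ injects into $H^k(S)$ with cokernel $H^{k-2}(Z)(-1)$. Comparing the sequences of the two pairs gives an exact sequence of mixed Hodge structures
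\begin{equation}\label{les}
H^k(Y')\to H^{k-2}(Z)(-1)\to H^{k+1}(Y)\to H^{k+1}(Y').
\end{equation}
The first map is restriction to $S$, followed by integration along the fibres. The same sequence holds with $P,P'$ in place of $Y,Y'$. The lemma and the sequence use only that, near $o$, the variety $X$ is smooth and the elements of $\G$ are linear in suitable coordinates.

For $c\in\C\setminus\{0,1,2,3\}$ consider the four planes of $\C^4$
\[\Pi_i=\{x_3=ix_1,\ x_4=ix_2\}\quad(i=1,2,3),\qquad\Pi_4=\{x_3=4x_1,\ x_4=cx_2\}.\]
Any two of them meet only at $0$.

\begin{prop}\label{four}
In each of the following situations, the group indicated is $0$ for $c=4$ and $\Z$ for $c\neq4$.
\begin{enumerate}[1.]
\item The number $c$ is rational, $\A$ consists of the subtori of $(\C^*)^4$ with Lie algebras $\Pi_i$, the point $o$ is the identity, and the group is $M_o^3$.
\item $\A$ consists of the layers $\Pi_i\cap(\C^*)^4$, the toric variety is $X=\pp^4$, and the group is $H^3(Y(X,\G))$.
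\end{enumerate}
\end{prop}

\begin{proof}
Apply one and the same linear substitution to $(x_1,x_3)$ and to $(x_2,x_4)$, sending the slopes $1,2,3$ to $\infty,0,1$. This puts us in case (b), with $N^\pm=\C^2$, $\mu_1$ the identity and $\mu_2$ diagonal. The map $\mu_2$ is scalar exactly when $c=4$. The secants correspond to the eigenlines of $\mu_2$. So $Z=\pp^1$ if $c=4$, and $Z$ consists of two points otherwise.

The variety $P'$ is the blowup of $\pp^3$ along four disjoint lines. Hence $H^3(P')=0$, and $H^2(P')$ is generated by the hyperplane class and the four exceptional divisors. Each of these has degree one on every secant. By \eqref{les}, $H^3(P)$ is the quotient of $H^0(Z)$ by the constants. This proves part 1, since the groups $M_E$ with $E\supsetneq o$ lie in even degrees.

For part 2, take $o$ to be the origin of $\C^4\subset\pp^4$. Then $Y'$ is obtained by blowing up $o$ and then four disjoint smooth rational surfaces, so $H^3(Y')=0$. The hyperplane class of $P'$ extends to $Y'$. So the image of $H^2(Y')$ in $H^0(Z)$ again consists of the constants, and \eqref{les} applies.
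\end{proof}

In part 1, the ranked poset of the layers through $o$ does not depend on $c$. In part 2, the layers are four disjoint cosets of a fixed subtorus, so the fan, the poset and the lattices are all independent of $c$. Thus Corollary \ref{data} fails for the smooth projective, but not adapted, variety $\pp^4$.

Our last construction adapts the realization of projective varieties as quiver Grassmannians, and as eigenvector varieties of matrix pencils \cite{Rei,Rin}.

\begin{teo}\label{universal}
Let $Z$ be a connected projective variety of positive dimension, possibly reducible, defined over $\Q$. There is an arrangement of subtori with the following property. For every adapted $X$ and every odd $k$, the mixed Hodge structure $H^k(Z,\Z)(-1)$ embeds in $H^{k+3}(Y(X,\G),\Z)$. It also embeds in $H^{k+3}(P_o,\Z)$, where $o$ is the identity.
\end{teo}

\begin{proof}
Embed $Z$ over $\Q$ in a projective space $\pp(N^-)$ that it spans. Let $\bigoplus\mathcal O_\nu$ be its homogeneous coordinate ring, and let $r=\dim Z$. Call forms $g_i\in\mathcal O_\nu$ \emph{free} if $\sum l_ig_i=0$ with $l_i\in\mathcal O_1$ forces all $l_i=0$.

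For large $\nu$ there are $r$ free forms. Indeed, choose $r$ disjoint finite subsets of $Z$, each spanning $\pp(N^-)$. Take $g_i$ nowhere zero on the $i$-th subset and zero on the others. Fix such a $\nu$, large enough that $Z$ is cut out by forms of degree $\nu+1$.

Choose $f_0=0$ and rational forms $f_1,\dots,f_h$ spanning $\mathcal O_\nu$, with $h>r$, such that:
\begin{enumerate}[(1)]
\item no $r+2$ of the $f_i$ agree at a point of $Z$;
\item for distinct indices $i_0,\dots,i_r$, the $r$ forms $f_{i_a}-f_{i_0}$ are free.
\end{enumerate}
This is possible because all these conditions are Zariski open and nonempty.

Let $N^+=\mathcal O_{\nu+1}^*$, and let $\mu_i:N^+\to N^-=\mathcal O_1^*$ be the transpose of multiplication by $f_i$. Take a torus whose Lie algebra, with its rational structure, is $N=N^+\oplus N^-$. Let $\A$ consist of the subtori tangent to $N^-$ and to the graphs of the $\mu_i$. At the identity $o$ we are in case (b).

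We determine the secants. Suppose that $\mu_i(a)\in\C b$ for all $i$, with $a,b\neq0$. View $a$ as a functional on all the forms of degree $\nu+1$ on $N^-$. It kills every multiple of a linear form vanishing at $b$, so it is proportional to the evaluation $\mathrm{ev}_b$. It also kills the equations of $Z$, so $[b]\in Z$. Conversely, $\mu_i(\mathrm{ev}_b)=f_i(b)b$ for $[b]\in Z$. So $Z$ parametrizes the secants.

Consider a nonzero vector $\alpha\,\mathrm{ev}_b+\beta b$ of a secant. If $\alpha=0$, the only $L_G$ containing it is $N^-$. Otherwise it lies on the graphs of those $\mu_i$ for which $\beta=\alpha f_i(b)$. By (1) there are at most $r+1$ of these. The annihilator of the $i$-th graph is $\{(-lf_i,l)\mid l\in\mathcal O_1\}$, so by (2) these graphs meet transversally.

Add to the family $\{L_G\}$ all those intersections of its members, including $0$, that contain no nonzero vector of a secant. Any other intersection lies in no added subspace, and the $L_G$ containing it are transversal. So the enlarged family is a building set. The fibre $P''$ over $0$ of its linear model has no odd cohomology \cite{DCP}.

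The projection $P''\to P'$ is an isomorphism over the complement in $\pp(N)$ of the added subspaces, and this complement contains all the secant lines. Hence $S\to P'$ factors through $P''$. For odd $k$, the restrictions from $H^{k+2}(Y')$ and from $H^{k+2}(P')$ to $H^{k+2}(S)$ are therefore zero. The theorem now follows from \eqref{les}.
\end{proof}

\begin{rem}
The smooth projective models of \cite{DCG2,GiPS} have torsion free cohomology of Tate type. Both properties fail in general once $\G$ is not building, even for smooth projective $X$. For the Tate property, take $Z$ to be a curve of positive genus. For torsion, take $Z$ to be the union of the coordinate subspaces indexed by the faces of a finite connected simplicial complex $\Sigma$. The map $[z]\mapsto(|z_i|^2/\|z\|^2)_i$ from $Z$ to $\Sigma$ has a section, so $H^3(\Sigma)$ embeds in $H^6(Y)$. Thus every finitely generated abelian group is a subgroup of $H^6(Y(X,\G),\Z)$ for some arrangement.
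\end{rem}

\end{document}
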